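\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ld}{\operatorname{in}}

\begin{document}

\title{Right coideal subalgebras in $U_q(\mathfrak g)$ at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the right coideal subalgebras containing all group-like elements in the multiparameter De Concini--Kac quantum group $U_q(\g)$, where $q$ is a root of 1 whose order exceeds the lacing number of the simple Lie algebra $\g$. The characteristic is arbitrary and no homogeneity is assumed. The subalgebras are given by a Heckenberger--Kolb pair of elements of the Weyl group together with a closed subgroup scheme of a unipotent group. This list is exhaustive if and only if different roots define different characters of the group of group-like elements. When no diagonal parameter equals $-1$, that condition fails in a single case, $\mathfrak{sl}_3$ at a cube root of 1, which we also solve. For the one-parameter quantum group the classification is complete at all orders under consideration.
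\end{abstract}

\maketitle

\section{Introduction}

In a quantum group the role of Lie subalgebras passes to one-sided coideal subalgebras; see the survey by G. Letzter \cite{Let}. V.K. Kharchenko and A.V. Lara Sagahon \cite{KL} listed the right coideal subalgebras containing the coradical of the multiparameter quantum group $U_q(\mathfrak{sl}_{n+1})$ for $q$ not a root of 1. For $q$ of order $t>2$ they listed the homogeneous ones in the small quantum group $u_q(\mathfrak{sl}_{n+1})$. Types $B_n$ and $G_2$ were studied by the same method in \cite{Kh2,Po}. I. Heckenberger and H.-J. Schneider \cite{HS} treated the quantum Borel algebras of all types, including the homogeneous case for small quantum groups. I. Heckenberger and S. Kolb \cite{HK} then treated the whole one-parameter algebra $U_q(\g)$, again for $q$ not a root of 1. Their subalgebras $U_{v,w}$ are indexed by certain pairs of elements of the Weyl group, which we call \emph{consistent}.

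At a root of 1 these results concern only homogeneous subalgebras of small quantum groups. K. Shimizu and R. Sugitani \cite{SS} found all right coideal subalgebras of the small quantum $\mathfrak{sl}_2$ at odd order. We know of no classification for $U_q(\g)$ itself at a root of 1, that is, for the algebra of De Concini and Kac \cite{DK}. There the number of subalgebras is infinite already for $\mathfrak{sl}_2$, and they need not have a triangular decomposition.

Here we obtain that classification. Let $d\in\{1,2,3\}$ be the lacing number of $\g$, let $q$ have order $t>d$, and let the ground field be any field in which $q$ is a square. Let $H$ be the group of group-like elements. The kernel of $U_q(\g)\to u_q(\g)$ is generated by the augmentation ideal of a skew-central subalgebra $Z$. This subalgebra is a twist of the function algebra of $N\times N$, where $N$ is a maximal unipotent group of the type of $\g$ or of the dual type. Write $Z_S\subseteq Z$ for the invariants of a subgroup scheme $S$, and put $N_w=N\cap wNw^{-1}$. Theorem \ref{main} states that the right coideal subalgebras containing $H$ are, without repetitions, the products
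\begin{equation}\label{intro}
U_{v,w}\,Z_S,\qquad (v,w)\text{ consistent},\quad S\subseteq N_v\times N_w\text{ closed and $H$-stable},
\end{equation}
if and only if different roots define different characters of $H$. For $t\ne2d$ this condition always holds, except when $\g=\mathfrak{sl}_3$, $t=3$ and all parameters $p_{ij}$ equal $q$. For the one-parameter algebra the only further exception is $\mathfrak{sl}_2$ with $q=-1$. We give the classification in both exceptional cases. In particular, in the whole range $q\neq\pm1$ of \cite{KL}, neither ``$q$ is not a root of 1'' nor ``homogeneous'' has to be assumed.

Section 2 examines coincidences among the characters of roots and recalls a theorem of Masuoka. In Section 3 we define the algebras and describe the right coideal subalgebras that lie in $Z\,\kk[H]$. Sections 4 and 5 carry the subalgebras $U_{v,w}$ and the consistency condition over to our setting. The combinatorial part of that argument is taken from \cite{HK}.

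In Section 6 we show that under the above condition every right coideal subalgebra of $u_q(\g)$ containing $H$ is homogeneous. Leading forms are used there in the spirit of \cite{Let,Kh1}. Section 7 deals with the two exceptions.

In Section 8 we lift the classification from $u_q(\g)$ to $U_q(\g)$. Splitting a classification problem along the quantum Frobenius map is a known device. It was applied to Hopf quotients of quantized function algebras in \cite{AG} and to graded pre-Nichols algebras in \cite{AC}.

Section 9 contains examples and the case of the quantum Borel algebra. In characteristic zero, the number $(n+1)!$ of homogeneous subalgebras of $U_q^+(\mathfrak{sl}_{n+1})$ found in \cite{KL} is replaced at a root of 1 by a sum over partial orders, with values
$$3,\quad 20,\quad 260\qquad\text{for } n=1,2,3.$$

\noindent{\bf Remark}. We do not classify the subalgebras when $t=2d$, the rank is at least 2, and the parameters are so special that two roots have the same character. For these parameters we find the homogeneous subalgebras and prove that the list (\ref{intro}) is incomplete. In type $A$ this situation requires $q=-1$, a value excluded in \cite{KL}.

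\section{Preliminaries}

\noindent{\bf Roots and parameters}. Let $\Phi$ be the root system of $\g$, with base $\Pi=\{\alpha_1,\dots,\alpha_n\}$, Cartan matrix $(a_{ij})$, root lattice $Q\supset Q_+$ and Weyl group $W$. The numbers $d_\alpha=(\alpha,\alpha)/2$ are normalized to have minimum 1, and $d$ is their maximum. Put
$$\Phi_w=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}.$$
These are exactly the closed subsets of $\Phi^+$ with closed complement. One has $\Phi_w\subseteq\Phi_{w'}$ if and only if a reduced word of $w$ extends to a reduced word of $w'$.

Throughout, $q$ is a square in the field $\kk$ and has finite multiplicative order $t>d$. We fix a bicharacter $p:Q\times Q\to\kk^*$ with $p(\gamma,\gamma)=q^{(\gamma,\gamma)/2}$. In terms of $p_{ij}=p(\alpha_i,\alpha_j)$ and $d_i=d_{\alpha_i}$ this means $p_{ii}=q^{d_i}$ and $p_{ij}p_{ji}=q^{d_ia_{ij}}$.

Let $t_\beta\geq2$ be the order of $p(\beta,\beta)$, $\beta\in\Phi$, and $t_i=t_{\alpha_i}$. The inequality $t>d$ gives $t_i\geq1-a_{ij}$. The vectors $t_\beta\beta$ form a root system $\Phi^*$ with base $\{t_i\alpha_i\}$, isomorphic to $\Phi$ or to its dual. Its root lattice $Q^*$ satisfies $(Q^*,Q)\subseteq t\mathbb Z$, and
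\begin{equation}\label{star}
p(\gamma,\lambda)p(\lambda,\gamma)=1,\qquad p(\gamma,\gamma)=1\qquad(\gamma\in Q^*,\ \lambda\in Q).
\end{equation}

As in \cite[Section 3]{KL}, $H$ is any Abelian group with generators $g_i,f_i$ that admits characters $\chi^\lambda$, $\lambda\in Q$, with
$$\chi^\lambda(g_\gamma)=p(\lambda,\gamma),\qquad\chi^\lambda(f_\gamma)=p(\gamma,\lambda).$$
Here $\gamma\mapsto g_\gamma$ and $\gamma\mapsto f_\gamma$ are the homomorphisms sending $\alpha_i$ to $g_i$ and to $f_i$. Their images are denoted by $G$ and $F$. For $\beta\in\Phi$ and $\gamma\in Q^*$, formula (\ref{star}) gives $\chi^{\beta-\gamma}(g_{\beta-\gamma})=p(\beta,\beta)\neq1$. Hence, even on $G$,
\begin{equation}\label{differ}
\chi^\beta\neq\chi^\gamma\qquad(\beta\in\Phi,\ \gamma\in Q^*).
\end{equation}

\begin{definition}
The parameters \emph{separate the roots} if the characters $\chi^\beta$, $\beta\in\Phi$, of $H$ are pairwise different.
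\end{definition}

\begin{lemma}\label{coinc}
Let $\chi^\alpha=\chi^\beta$ for two different roots $\alpha,\beta$. Then one of the following holds.

a) $\g=\mathfrak{sl}_3$, $t=3$, and $p_{ij}=q$ for all $i,j$.

b) $t=2d$, $p(\alpha,\alpha)=-1$, and $\pm\alpha,\pm\beta$ are the only roots in $\mathbb R\alpha+\mathbb R\beta$.

\noindent In the one-parameter case $p(\lambda,\gamma)=\epsilon^{(\lambda,\gamma)}$, option b) occurs only for $\mathfrak{sl}_2$.
\end{lemma}

\begin{proof}
Put $\delta=\alpha-\beta$. Then $p(\delta,\lambda)=p(\lambda,\delta)=1$ for all $\lambda\in Q$. Hence $t$ divides every $(\delta,\lambda)$. Also $q^{d_\alpha}=q^{d_\beta}$, so $d_\alpha=d_\beta$. The vector $\delta$ is not a root, because $p(\delta,\delta)=1$. It is not $d\gamma$ for a short root $\gamma$, because $p(d\gamma,\gamma)=q^d\ne1$.

In $B_2$ and $G_2$, the difference of two non-proportional roots of equal length is a root or $d$ times a short root. So $\Phi\cap(\mathbb R\alpha+\mathbb R\beta)$ has type $A_1$, $A_1\times A_1$ or $A_2$. In the first two cases $p(\alpha,\alpha)^2$ equals $p(\delta,\alpha)$, respectively $p(\delta,\delta)$. Thus $p(\alpha,\alpha)=-1$, and $t>d$ forces $d_\alpha=d$, $t=2d$.

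In the third case $\alpha,\beta$ form a base of $A_2$, and $q^{3d_\alpha}=p(\delta,\delta)=1$, so $3\mid t$. An element of $W$ takes $\alpha,\beta$ to adjacent simple roots. If $n>2$, a third simple root is joined to exactly one of these, and we get $\lambda\in Q$ with $(\delta,\lambda)\in\{1,2\}$. This is impossible, so $\Phi=A_2$ and $t=3$. Now $p$ equals $q$ on all pairs from $\{\alpha,\beta,-\alpha-\beta\}$, and this triple contains $\Pi$ or $-\Pi$. This is a).

Consider b) in the one-parameter case. If $\beta\perp\alpha$, then $p(\delta,\alpha)=-1$. If $\beta=-\alpha$ and $n>1$, there is a root $\lambda$ with $(\alpha,\lambda)=d$, and $p(\delta,\lambda)=-1$. Both are contradictions.
\end{proof}

\noindent{\bf Masuoka's correspondence}. For a pointed Hopf algebra $P$, let $\Rc(P)$ be the set of right coideal subalgebras containing all group-like elements. For a right coideal subalgebra $C$ put $C_+=C\cap\ker\varepsilon$ and $D_C=P/C_+P$. Let $\pi_C:P\to D_C$ be the projection and $\rho_C=(\pi_C\otimes\mathrm{id})\Delta$. Then $\rho_C(cx)=(1\otimes c)\rho_C(x)$ for $c\in C$.

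\begin{theorem}[{\cite[Theorem 1.3]{Ma}}]\label{mas}
The map $C\mapsto D_C$ is a bijection from the right coideal subalgebras of $P$ whose group-like elements form a group onto the quotient right $P$-module coalgebras of $P$. One recovers $C$ as $\{x\mid\rho_C(x)=\pi_C(1)\otimes x\}$, and $P$ is an injective left $D_C$-comodule.
\end{theorem}

\begin{corollary}\label{normal}
Let $C\in\Rc(P)$. There is a left $D_C$-comodule map $\theta:D_C\to P$ with $\theta(\pi_C(1))=1$, and $c\otimes x\mapsto c\,\theta(x)$ is a bijection $C\otimes D_C\to P$. If $P$ and $C$ are graded, $\theta$ may be chosen to preserve degrees.
\end{corollary}

\begin{proof}
Injectivity of $P$ provides $\theta$. In the graded case we keep its degree-preserving part. The coradical of $D_C$ is $\kk\pi_C(1)$. Hence our map is a morphism of injective comodules which is bijective on the socles, and so it is bijective.
\end{proof}

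\begin{definition}
An element $z$ is \emph{primitive modulo} a subspace $C\subseteq P$ if $\Delta(z)-z\otimes1\in C\otimes P$.
\end{definition}

If $C\in\Rc(P)$, such a $z$ generates with $C$ a member of $\Rc(P)$. If moreover $\varepsilon(z)=0$, the counit axiom gives
\begin{equation}\label{prim}
\rho_C(z)=\pi_C(z)\otimes1+\pi_C(1)\otimes z.
\end{equation}

\section{Multiparameter quantification at a root of 1}

\noindent{\bf The one-parameter algebra}. Let $\mathbf U$ be the quantized enveloping algebra over $\mathbb Q(\omega)$, with the conventions of \cite{Ja}. Let $\mathcal A$ be the ring $\mathbb Z[\omega^{\pm1}]$ with $\omega^{2m}-1$, $1\le m\le d$, inverted. Let $\mathbf U_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the $E_i,F_i,K_i^{\pm1}$. We use the following facts; see \cite[Section 2]{LTV} and \cite[38.2.3]{Lu}.

The algebra $\mathbf U_{\mathcal A}$ has a triangular decomposition and is stable under Lusztig's automorphisms $T_i^{\pm1}$. A reduced word of the longest element $w_0$ enumerates the positive roots as $\beta_1,\dots,\beta_r$ and gives root vectors $E_{\beta_j},F_{\beta_j}$. The monomials $E_{\beta_r}^{c_r}\cdots E_{\beta_1}^{c_1}$ form a basis of $\mathbf U^+_{\mathcal A}$. Up to units of $\mathcal A$, this basis is dual under Lusztig's bilinear form to the basis $E_{\beta_r}^{(c_r)}\cdots E_{\beta_1}^{(c_1)}$ of the divided power algebra ${}_{\mathcal A}\mathbf f$.

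Specialize $\omega$ to a square root of $q^{-1}$. Put $x_i=E_i$, $g_i=f_i=K_i$, and let $x_i^-$ be a suitable multiple of $F_iK_i$. The result is $U_q(\g)$ for the bicharacter $p_0(\lambda,\gamma)=\omega^{-(\lambda,\gamma)}$. The $x_i$ generate a graded braided Hopf algebra, and so do the $x_i^-$.

\smallskip
\noindent{\bf Arbitrary parameters}. To \emph{twist} a graded braided Hopf algebra by a bicharacter $\sigma$ means to multiply the product of elements of degrees $\lambda,\gamma$ by $\sigma(\lambda,\gamma)$, and to divide the $(\lambda,\gamma)$-component of the coproduct by the same scalar. Twisting preserves graded subalgebras and graded right coideals. Choose $\sigma$ with $\sigma(\alpha_i,\alpha_i)=1$ and
$$p(\lambda,\gamma)=p_0(\lambda,\gamma)\,\sigma(\lambda,\gamma)\,\sigma(\gamma,\lambda)^{-1},$$
and let $A^+,A^-$ be the twists of the two algebras above. The Hopf algebra $U=U_q(\g)$ is generated by $H$, $A^+$ and $A^-$, subject to
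$$h^{-1}x_ih=\chi^{\alpha_i}(h)x_i,\qquad h^{-1}x_i^-h=\chi^{-\alpha_i}(h)x_i^-\qquad(h\in H),$$
\begin{equation}\label{cross}
x_ix_j^--p_{ji}x_j^-x_i=\delta_{ij}(1-g_if_i),
\end{equation}
with $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$ and $\Delta(x_i^-)=x_i^-\otimes1+f_i\otimes x_i^-$.

For $\mathfrak{sl}_{n+1}$ and $t>2$ this is the algebra of \cite{KL}. Indeed, the Serre relations hold in $A^\pm$, and the Hilbert series agree by \cite[Theorem 4.1]{KL}. In general we use the specialization as the definition, since at very small orders the Serre relations may not suffice.

Replacing $A^\pm$ by their Nichols quotients $B^\pm$, we obtain $u=u_q(\g)$. A bar denotes images under $U\to u$. By \cite[Proposition 3.4]{KL},
$$U=A^-\otimes A^+\otimes\kk[H],\qquad u=B^-\otimes B^+\otimes\kk[H].$$
We put $A=A^-A^+$ and $B=B^-B^+$. The algebra $A^-$ is the algebra $A^+$ for the parameters $p_{ji}^{-1}$, so every statement on $A^+$ has a counterpart for $A^-$. Root vectors of $A^\pm$ and $B^\pm$ are denoted by $x_{\pm\beta}$.

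The algebra $B^+$ is the quotient of $A^+$ by the radical of the bilinear form. By the duality of bases recalled above, this radical is spanned by the monomials in which some $x_\beta$ has exponent at least $t_\beta$. The remaining monomials form a basis of $B^+$.

Relations (\ref{cross}) extend to the usual relation of the Drinfeld double,
\begin{equation}\label{double}
\sum a_1b_1\,\tau(a_2,b_2)=\sum\tau(a_1,b_1)\,b_2a_2,\qquad a\in A^+\kk[G],\ \ b\in A^-\kk[F].
\end{equation}
Here $\tau$ is the graded skew pairing with $\tau(x_i,x_j^-)=\delta_{ij}$, $\tau(g_i,f_j)=p_{ji}$, and
$$\tau(a,bb')=\sum\tau(a_1,b)\tau(a_2,b'),\qquad\tau(aa',b)=\sum\tau(a',b_1)\tau(a,b_2).$$
The first of these rules shows that twisting multiplies $\tau$ on $A^+_\gamma\times A^-_\gamma$ by $\sigma(\gamma,\gamma)^{-1}$.

\smallskip
\noindent{\bf Gradings}. Elements of $A^-_\beta A^+_\alpha\kk[H]$ have \emph{degree} $(\beta,\alpha)$, \emph{weight} $\alpha-\beta$ and \emph{height} $\operatorname{ht}\alpha+\operatorname{ht}\beta$. The same terms apply to $u$. For $\beta\in\Phi^+$ we identify the degrees $(0,\beta)$ and $(\beta,0)$ with the roots $\beta$ and $-\beta$. A subspace is \emph{homogeneous} if it is graded by weight.

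The degree is a coalgebra grading, and the height defines an algebra filtration. The associated graded Hopf algebra $\gr u$ is the same coalgebra as $u$, with zero in place of the right hand side of (\ref{cross}). It is the bosonization of the Nichols algebra $B^-\otimes B^+$ on $2n$ generators. An element $a$ is a \emph{semi-invariant} with character $\chi$ if $h^{-1}ah=\chi(h)a$ for all $h\in H$.

\begin{lemma}\label{basic}
Let $C\subseteq U$ be a right coideal and a $\kk[H]$-bimodule. Then $C=(C\cap A)\kk[H]$, and $C\cap A$ is spanned by semi-invariants. If $C\subsetneq C'$ are in $\Rc(U)$, then some $z\in C'\setminus C$ is primitive modulo $C$. The same holds for $u$ and $\gr u$, with $B$ in place of $A$.
\end{lemma}

\begin{proof}
Let the functional $\phi_h$ give the coefficient of $h$ in degree zero. Then $(\mathrm{id}\otimes\phi_h)\Delta$ is the projection onto $Ah$, and it preserves $C$. The action of $H$ by conjugation is diagonalizable. For the second claim take $z\in(C'\cap A)\setminus C$ of least height.
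\end{proof}

\noindent{\bf The skew-central subalgebra}. Let $N$ be the maximal unipotent subgroup of the split group over $\kk$ with root system $\Phi^*$. Since $t_i\geq1-a_{ij}$, Lusztig's theorem \cite[35.1.7]{Lu} gives a surjective algebra map ${}_{\kk}\mathbf f\to{}_{\kk}\mathbf f^*$. It sends $E_i^{(m)}$ to $E_i^{(m/t_i)}$ if $t_i\mid m$, and to zero otherwise. The target is the quasi-classical divided power algebra of $\Phi^*$, which is a twist by signs of the distribution algebra of $N$ \cite[33.2]{Lu}. The map respects coproducts, as one sees on the generators.

Transposing and twisting, we get a graded braided Hopf subalgebra $Z^+\subseteq A^+$. It is a twist of $\kk[N]$, and its degrees lie in $Q^*$. Define $Z^-$ likewise, and put
$$Z=Z^-Z^+,\qquad K=Z\,\kk[H].$$
Versions of the next lemma are well known \cite{DK,An,LTV}. We prove it in the generality that we need.

\begin{lemma}\label{centre}
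If $z\in Z$ has weight $\gamma$ and $a\in A$ has weight $\lambda$, then $za=p(\gamma,\lambda)az$. The space $K$ is a Hopf subalgebra, and the kernel of $U\to u$ is $Z_+U$.
\end{lemma}

\begin{proof}
Let $z\in Z^+_\gamma$ and $[x_i,z]=x_iz-p(\alpha_i,\gamma)zx_i$. Write $\Delta(z)=\sum z'g_\nu\otimes z''$, where $z',z''\in Z^+$ have weights $\mu,\nu$. By (\ref{star}),
$$\Delta[x_i,z]=\sum[x_i,z']g_\nu\otimes z''+\sum p(\alpha_i,\mu)\,z'g_\nu g_i\otimes[x_i,z''].$$
We show by induction on the height that $[x_i,z]=0$. By the inductive assumption this element is skew-primitive. The graded dual of $A^+$ is generated by divided powers, so the element vanishes unless $\gamma$ is a multiple of $\alpha_i$. In that case $z\in\kk x_i^m$ with $t_i\mid m$, and it vanishes too.

Since $\alpha_j\notin Q^*$, relation (\ref{double}) reduces to $zx_j^-=p(\alpha_j,\gamma)x_j^-z$. The same arguments apply to $Z^-$. In view of (\ref{star}), the first two claims follow.

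The Hopf ideal of $A^+$ generated by $(Z^+)_+$ has no linear terms, so the quotient by it maps onto $B^+$. By Corollary \ref{normal} this quotient has the Hilbert series $\prod_{\beta>0}(1-e^{t_\beta\beta})/(1-e^\beta)$, which is that of $B^+$. The same holds for $A^-$, and this gives the last claim.
\end{proof}

The scalar $p(\gamma,\lambda)=\chi^\gamma(g_\lambda)=\chi^\lambda(g_\gamma)^{-1}$ depends only on the characters of $z$ and $a$. So semi-invariants of $Z$ and of $A$ commute up to a scalar. By Lemma \ref{basic},
\begin{equation}\label{prod}
CY\in\Rc(U)\quad\text{and}\quad\overline{CY}=\overline C\qquad\text{for } C\in\Rc(U),\ Y\in\Rc(K).
\end{equation}

Let $X=\{\chi^\gamma\mid\gamma\in Q^*\}$. The formula $(\chi^\gamma,\chi^\lambda)\mapsto p(\gamma,\lambda)$ defines an alternating bicharacter of $X$. Decomposing $X$ into cyclic groups, we write it as $\sigma_0(\chi,\chi')/\sigma_0(\chi',\chi)$ for a bicharacter $\sigma_0$ of $X$. The twist of $Z$ by $\sigma_0^{-1}$ is commutative. It is therefore a twist of $\kk[N\times N]$ by a symmetric bicharacter of the free Abelian group $Q^*\oplus Q^*$. Such a bicharacter is a coboundary. Hence a rescaling of the graded components identifies the twisted $Z$ with the Hopf algebra $\kk[N\times N]$.

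We fix this identification, with the first factor corresponding to $Z^-$. Conjugation by $H$ becomes an action on $N\times N$ that rescales the root subgroups. For a closed subgroup scheme $S\subseteq N\times N$, let $Z_S\subseteq Z$ be the space of functions invariant under left translation by $S$.

\begin{proposition}\label{groups}
The map $S\mapsto Z_S\kk[H]$ is an inclusion-reversing bijection from the $H$-stable closed subgroup schemes of $N\times N$ onto $\Rc(K)$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, the members of $\Rc(K)$ correspond to the $X$-graded right coideal subalgebras of the braided Hopf algebra $Z$. The twist by $\sigma_0^{-1}$ involves only the $X$-grading, so these are the $H$-stable right coideal subalgebras of $\kk[N\times N]$. This Hopf algebra is commutative and has coradical $\kk$. Its quotient module coalgebras are thus its Hopf quotients, and Theorem \ref{mas} applies.
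\end{proof}

\section{Subalgebras attached to the Weyl group}

For $w\in W$ choose a reduced word of $w_0$ that begins with a reduced word of $w$. Let $A_w^+$ be the span of the basis monomials in the $x_\beta$, $\beta\in\Phi_w$. By \cite[Theorem 7.3]{HS}, the corresponding space $\mathbf U^+[w]$ over $\mathbb Q(\omega)$ depends only on $w$, and $\mathbf U^+[w]\mathbf U^0$ is a right coideal subalgebra. The intersection of $\mathbf U^+[w]$ with $\mathbf U_{\mathcal A}^+$ is a direct summand, which specializes to $A_w^+$. Hence $A_w^+\kk[G]$ is a right coideal subalgebra that depends only on $w$.

Define $A_v^-$ in the same way, let $B_v^-,B_w^+$ be the images in $u$, and put
$$U_{v,w}=A_v^-A_w^+\kk[H],\qquad u_{v,w}=B_v^-B_w^+\kk[H].$$
These spaces are right coideals. The Hilbert series of $B_w^+$ is
\begin{equation}\label{hilb}
\prod_{\beta\in\Phi_w}\bigl(1+e^\beta+\dots+e^{(t_\beta-1)\beta}\bigr).
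\end{equation}
All weights $\gamma$ of $B_w^+$ satisfy $w^{-1}\gamma\in-Q_+$. It follows that $B^+_w\subseteq B^+_{w'}$ if and only if $\Phi_w\subseteq\Phi_{w'}$.

Let $\Phi_{w'}=\Phi_w\sqcup\{\beta\}$. The elements of $A^+_{w'}$ of smaller height than $\beta$ lie in $A^+_w$. Therefore
\begin{equation}\label{chain}
x_\beta\in A^+_{w'}\text{ is primitive modulo }A^+_w\kk[G].
\end{equation}

\begin{proposition}\label{graded}
The members of $\Rc(\gr u)$ that are graded by degree are exactly the spaces $u_{v,w}$, $v,w\in W$.
\end{proposition}

\begin{proof}
We use the main theorem of \cite{HS} (see Section 6 and Remark 7.4 there). For a Nichols algebra with finite Weyl groupoid, the multigraded right coideal subalgebras of the bosonization that contain the group are in bijection with the morphisms of the groupoid having a fixed target. Since $t_i\geq1-a_{ij}$, our Nichols algebra is of Cartan type with root system $\Phi\sqcup\Phi$. So there are $|W|^2$ such subalgebras, and the $u_{v,w}$ account for all of them.
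\end{proof}

Let $N_w=N\cap wNw^{-1}$. Its roots are the $t_\beta\beta$ with $\beta\in\Phi^+\setminus\Phi_w$.

\begin{lemma}\label{meet}
We have $U_{v,w}\cap K=Z_{N_v\times N_w}\kk[H]$.
\end{lemma}

\begin{proof}
By the triangular decomposition it suffices to show that $A_w^+\cap Z^+$ equals the space $M$ of left $N_w$-invariant functions on $N$.

The weights of $\kk[N_w]$ lie in $wQ_+$, and those of $A_w^+$ lie in $-wQ_+$. So the elements of nonzero weight in the right coideal $A_w^+\cap Z^+$ vanish on $N_w$. This gives $A_w^+\cap Z^+\subseteq M$.

Conversely, $M$ is a graded right coideal with Hilbert series $\prod_{\beta\in\Phi_w}(1-e^{t_\beta\beta})^{-1}$, so its weights lie in $-wQ_+$. Apply Corollary \ref{normal} to $C=A^+_w\kk[G]\subseteq A^+\kk[G]$. It shows that $D_C$ has the Hilbert series $\prod_{\beta\in\Phi^+\setminus\Phi_w}(1-e^\beta)^{-1}$, so its weights lie in $wQ_+$. Thus $\pi_C(M_+)=0$, and $M\subseteq C$ by Theorem \ref{mas}.
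\end{proof}

\section{Consistency condition}

For $J\subseteq\Pi$ let $w_J$ be the longest element of the parabolic subgroup $W_J$.

\begin{definition}
A pair $(v,w)$ is \emph{consistent} if $v=yw_J$ and $w=yw_Jx$, where $x,y\in W$, $J\subseteq\Pi\cap x\Pi$ and $\ell(yx)=\ell(x)-\ell(y)$.
\end{definition}

By \cite[Theorem 3.8]{HK}, the analogue of $U_{v,w}$ in $\mathbf U$ is a subalgebra exactly for the consistent pairs.

\begin{proposition}\label{cons}
The following conditions are equivalent.

i. The pair $(v,w)$ is consistent.

ii. $U_{v,w}$ is a subalgebra of $U$.

iii. $u_{v,w}$ is a subalgebra of $u$.
\end{proposition}

\begin{proof}
We first show that ii and iii do not depend on the choice of $p$ and $H$. Put $P=A_w^+\kk[G]$ and $P^-=A_v^-\kk[F]$. Condition ii means $PP^-\subseteq U_{v,w}$. The map $a\otimes b\mapsto\sum a_1\otimes b_1\,\tau(a_2,b_2)$ is a bijection of $P\otimes P^-$, because both factors are right coideals and $\tau$ is convolution invertible. So ii says that the right hand side of (\ref{double}) lies in $U_{v,w}$ for all $a\in P$, $b\in P^-$.

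Separating degrees and discarding group-like factors, we bring this condition to the form
$$\sum\tau(a',b')\,b''\otimes a''\in A_v^-\otimes A_w^+ .$$
Here $a\in A_w^+$ and $b\in A_v^-$ are weight vectors, and the sum runs over the terms $a'\otimes a''$, $b'\otimes b''$ of the braided coproducts with $a'\in A^+_\gamma$, $b'\in A^-_\gamma$, for each fixed $\gamma$. This condition does not involve $H$, and a twist multiplies the sum by a nonzero scalar. The same applies to iii.

We may therefore work in the specialization of $\mathbf U_{\mathcal A}$. The implications i $\Rightarrow$ ii $\Rightarrow$ iii then follow from the theorem of \cite{HK}. For iii $\Rightarrow$ i we follow \cite[Section 3]{HK}. Let $\mathcal S$ be the set of pairs that satisfy iii.

For any reduced word of $w_0$, the kernel of $U\to u$ is generated by the powers $E_\beta^{t_\beta},F_\beta^{t_\beta}$. Up to invertible factors, $T_i$ carries these generators for a word $(i_2,\dots,i_r,i')$ onto those for the word $(i,i_2,\dots,i_r)$. Hence $T_i$ induces an automorphism of $u$.

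Let $s=s_i$ and $\alpha_i\notin\Phi_v\cup\Phi_w$. The identity in the proof of \cite[Lemma 3.2]{HK}, intersected with $\mathbf U_{\mathcal A}$ and specialized, reads
\begin{equation}\label{refl}
T_i(u_{sv,w})=u_{v,sw}.
\end{equation}
Thus $(sv,w)\in\mathcal S$ if and only if $(v,sw)\in\mathcal S$. By the same lemma, consistent pairs have this property too.

\smallskip
\noindent{\sc Claim}. \emph{If $(v,w)\in\mathcal S$ and $\alpha_i\in\Phi_v\cap\Phi_w$, then $-v^{-1}\alpha_i$ and $-w^{-1}\alpha_i$ are simple.}

\smallskip
Write $w=sw'$. The space $u_{s,w}=u_{v,w}\cap u_{s,w_0}$ is a subalgebra. By (\ref{refl}), $T_i^{-1}$ maps it onto $\kk[x_i]\,u_{s,w'}=\kk[x_i^-]\,\kk[x_i]\,B^+_{w'}\kk[H]$. Intersecting with $B^+\kk[H]$, we see that $\kk[x_i]B^+_{w'}\kk[H]$ is a right coideal subalgebra. By Proposition \ref{graded} it equals $B^+_{w''}\kk[H]$ for some $w''$, and $\Phi_{w''}\supseteq\Phi_{w'}\cup\{\alpha_i\}$. Comparison of dimensions by (\ref{hilb}) shows that this inclusion is an equality. So $w''=w's_j$ with $w'\alpha_j=\alpha_i$, that is, $w^{-1}\alpha_i=-\alpha_j$. The statement on $v$ is symmetric.

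\smallskip
Now let $(v,w)\in\mathcal S$, and use induction on $\ell(v)$. If $\Phi_v\setminus\Phi_w$ contains a simple root, (\ref{refl}) lowers $\ell(v)$. Otherwise $J=\Pi\cap\Phi_v$ lies in $\Phi_w$. By the claim, $v^{-1}w_J$ and $w^{-1}w_J$ map $J$ into $\Pi$.

For $\alpha\in\Pi\setminus J$, the root $v^{-1}\alpha$ is positive and involves a simple root outside $-v^{-1}J$. Hence the root $v^{-1}w_J\alpha\in v^{-1}\alpha+\mathbb Z\,v^{-1}J$ is positive. Thus $v^{-1}w_J$ keeps all simple roots positive, and $v=w_J$. The pair is consistent, with $y=e$ and $x=w_Jw$.
\end{proof}

\section{Right coideal subalgebras in $u_q(\g)$}

Fix a total order on degrees that is compatible with addition and refines the order by height. For $c\neq0$ let $\ld(c)$ be the component of largest degree, and $\deg c$ that degree.

Let $C$ belong to $\Rc(u)$ or to $\Rc(\gr u)$, and let $\ld(C)$ be the span of the leading forms of its elements. In $\gr u$, the product of two leading forms is zero or the leading form of the product. For a functional $\phi$ supported in one degree, the operator $(\mathrm{id}\otimes\phi)\Delta$ preserves $C$ and shifts all degrees equally, so it preserves $\ld(C)$. Thus $\ld(C)\in\Rc(\gr u)$. By Proposition \ref{graded},
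\begin{equation}\label{lead}
\ld(C)=u_{v,w}\quad\text{for some }v,w\in W.
\end{equation}

\begin{lemma}\label{new}
Let $z\in B\setminus C$ be a semi-invariant with character $\chi$, primitive modulo $C$. Let $z'$ have the least degree among the elements of $(z+C)\cap B$ with character $\chi$. Then $\deg z'$ is a root $\delta$. In particular $\chi=\chi^\delta$.
\end{lemma}

\begin{proof}
If $\ld(z')$ were in $\ld(C)$, then by Lemma \ref{basic} it would be the leading form of an element of $C\cap B$ with character $\chi$, and we could lower $\deg z'$. So $\ld(z')\notin\ld(C)$.

The element $z'$ is primitive modulo $C$. Applying $\mathrm{id}\otimes\phi$ to $\Delta(z')-z'\otimes1$, with $\phi$ as above, we see that $\ld(z')$ is primitive modulo $\ld(C)$. Hence $\ld(z')$ and $\ld(C)$ generate in $\gr u$ a subalgebra $u_{v',w'}$. The first degree in which it differs from $u_{v,w}$ is $\deg z'$. By (\ref{hilb}), that degree is a root.
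\end{proof}

\begin{theorem}\label{small}
The homogeneous right coideal subalgebras of $u_q(\g)$ containing $H$ are the $u_{v,w}$ with $(v,w)$ consistent. All right coideal subalgebras containing $H$ are homogeneous if and only if the parameters separate the roots.
\end{theorem}

\begin{proof}
Assume that the parameters separate the roots. Let $C\in\Rc(u)$, and define $v,w$ by (\ref{lead}). We show that the root vectors $x_{\beta_1},x_{\beta_2},\dots$ of $B_w^+$ lie in $C$.

Suppose $z=x_{\beta_j}$ is the first one that does not. By (\ref{chain}) it is primitive modulo $C$, so Lemma \ref{new} provides $z'$ and $\delta$. Since $z\in\ld(C)$, we have $\deg z'<\deg z$. Thus $\delta\neq\beta_j$ while $\chi^\delta=\chi^{\beta_j}$, a contradiction.

In the same way $B_v^-\subseteq C$. So $C$ contains $u_{v,w}=\ld(C)$, and induction on the degree gives $C=u_{v,w}$. The pair is consistent by Proposition \ref{cons}.

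If $C$ is homogeneous, Lemma \ref{new} and this argument hold with weights in place of characters. No assumption on the parameters is then needed, and the first statement follows.

Now let $\chi^\alpha=\chi^\beta$ for roots $\alpha\neq\beta$. In case a) of Lemma \ref{coinc}, the subalgebra $\kk[x_1+x_2]\kk[H]$ is not homogeneous. In case b), choose a real linear form $\varphi$ that vanishes on $\pm\alpha,\pm\beta$ and on no other root. Let $\Psi$ be the set of roots with $\varphi>0$. The sets $\Psi$, $\Psi\cup\{\alpha\}$ and $\Psi\cup\{\beta\}$ are closed and have closed complements in $\Phi$, so each has the form $(-\Phi_v)\cup\Phi_w$.

Let $C_0$ be the subalgebra generated by the space $u_{v,w}$ attached to $\Psi$. By (\ref{chain}) there are root vectors $x_\alpha,x_\beta$ primitive modulo $C_0$. Then $C_0$ and the semi-invariant $z=x_\alpha+x_\beta$ generate some $C\in\Rc(u)$. This algebra is graded by $\varphi$, and its zero component is $\sum_mz^m\kk[H]$. It suffices to show that $x_\alpha$ is not in this component.

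For $\beta\neq-\alpha$ this is clear from the weights, since $x_\alpha\notin z\,\kk[H]$. Let $\beta=-\alpha$, with $\alpha>0$. The subalgebra generated by $C_0,x_\alpha,x_{-\alpha}$ is a homogeneous member of $\Rc(u)$ with $\varphi\geq0$ on all its weights. By the first statement, its part of weight zero is $\kk[H]+x_{-\alpha}x_\alpha\kk[H]$. As $p(\alpha,\alpha)=-1$, we have $x_{\pm\alpha}^2=0$, and $z^2=x_\alpha x_{-\alpha}+x_{-\alpha}x_\alpha$ has smaller height than $x_{-\alpha}x_\alpha$. Hence $z^2\in\kk[H]$, and again $x_\alpha\notin C$.
\end{proof}

\section{Two exceptional cases}

\begin{proposition}\label{sl2}
Let $\g=\mathfrak{sl}_2$ and $q=-1$. The members of $\Rc(u)$ are generated over $\kk[H]$ by the subspaces of $\kk x_1+\kk x_1^-$. Different subspaces generate different subalgebras.
\end{proposition}

\begin{proof}
By (\ref{lead}) each member is generated in height at most 1. The elements $x_1,x_1^-$ have the same nontrivial character, and $(\lambda x_1+\mu x_1^-)^2=\lambda\mu(1-g_1f_1)$.
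\end{proof}

In the rest of this section $\g=\mathfrak{sl}_3$, $t=3$ and $p_{ij}=q$. Let $V$ be the span of $x_1,x_2$, and $V^-$ the span of $x_1^-,x_2^-$. These spaces have characters $\chi$ and $\chi^2$, where $\chi$ has order 3. For $x,y\in V$ and $\xi,\eta\in V^-$ put
$$[x,y]=xy-qyx,\qquad[\xi,\eta]=\xi\eta-q^2\eta\xi.$$
A direct calculation gives
\begin{equation}\label{cop}
\Delta[x_i,y]\equiv[x_i,y]\otimes1+(1-q^2)g_iy\otimes x_i\pmod{\kk[H]\otimes u}.
\end{equation}
Thus $[x,y]$ is primitive modulo $\kk[H]+y\,\kk[H]$, and likewise for $[\xi,\eta]$ and $\eta$. This is also true in $U$.

Relation (\ref{cross}) reads $x\xi-q\xi x=\tau(x,\xi)-\kappa(x,\xi)$, where $\kappa$ is bilinear and $\kappa(x_i,x_j^-)=\delta_{ij}g_if_i$. The values of $\kappa$ satisfy $x\kappa=q^2\kappa x$ and $\xi\kappa=q\kappa\xi$. Using these rules twice, we find
\begin{align*}
[x,y]\eta-q^2\eta[x,y]&=(1-q^2)\tau(y,\eta)\,x+(1-q)\kappa(x,\eta)\,y,\\
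[\xi,\eta]y-qy[\xi,\eta]&=(1-q^2)\tau(y,\eta)\,\xi+(q-q^2)\kappa(y,\xi)\,\eta.
\end{align*}
Put $a=[x,y]+\mu\xi$, $b=[\xi,\eta]+\nu x$ and $c=(1-q^2)\tau(y,\eta)$, where $\mu,\nu\in\kk$. Then
\begin{equation}\label{obs}
\begin{aligned}
a\eta-q^2\eta a&\equiv\mu[\xi,\eta]+cx=\mu b+(c-\mu\nu)x&&\pmod{y\,\kk[H]},\\
by-qyb&\equiv\nu[x,y]+c\xi=\nu a+(c-\mu\nu)\xi&&\pmod{\eta\,\kk[H]}.
\end{aligned}
\end{equation}
For each line in $V$ fix a basis $x,y$ of $V$ with $y$ on that line. For each line in $V^-$ fix a basis $\xi,\eta$ of $V^-$ with $\eta$ on that line.

\begin{theorem}\label{sl3}
The members of $\Rc(u)$ are, without repetitions, the subalgebras generated over $\kk[H]$ by the following systems.

$1.$ Arbitrary subspaces $L\subseteq V$ and $L^-\subseteq V^-$.

$2.$ Either $y$ and $[x,y]+\zeta$ with $\zeta\in V^-$, or $\eta$ and $[\xi,\eta]+z$ with $z\in V$.

$3.$ The elements $y,\eta$ and one of $[x,y]$, $[\xi,\eta]$, where $\tau(y,\eta)=0$.

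$4.$ The elements $y$, $\eta$, $[x,y]+\mu\xi$, $[\xi,\eta]+\nu x$, where $\mu\nu=(1-q^2)\tau(y,\eta)$.
\end{theorem}

\begin{proof}
Let $C\in\Rc(u)$ and $\ld(C)=u_{v,w}$. The algebra $C$ is generated by any of its elements whose leading forms generate $\ld(C)$. Comparing characters, we see that $L=C\cap V$ has dimension $0,1,1,2$ for $\ell(w)=0,1,2,3$. The same holds for $L^-=C\cap V^-$ and $\ell(v)$. If neither length is 2, we are in case 1.

Let $\ell(w)=2$ and $L=\kk y$. There is an element of $C\cap B$ with degree $\alpha_1+\alpha_2$ and character $\chi^2$. It lies in $VV+V^-$. The bracket maps $V\otimes V$ bijectively onto $VV$, so the element has the form $[x_1,y_1]+[x_2,y_2]+\zeta$. By (\ref{cop}), $y_1,y_2\in\kk y$. After subtracting a multiple of $y^2$ and rescaling, we get $[x,y]+\zeta\in C$.

If $\ell(v)=0$, this is case 2. Otherwise we may take $\eta\in C$ and $\zeta=\mu\xi$, and (\ref{obs}) gives $\mu[\xi,\eta]+cx\in C$. Recall that $x\notin C$. If $\ell(v)=1$, the only element of $C\cap B$ with character $\chi$ and height 2 is $\eta^2$, up to a scalar and lower terms. So $\mu=c=0$, which is case 3. If $\ell(v)=2$, then $C$ also contains some $b$, and $c=\mu\nu$, which is case 4. If $\ell(v)=3$, then $B^-\subseteq C$ and $\eta$ may be chosen with $c\neq0$, a contradiction. The case $\ell(v)=2\neq\ell(w)$ is symmetric.

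Each listed system generates some $C\in\Rc(u)$, by (\ref{cop}). Let $E\in\Rc(\gr u)$ be generated by the components of top height of the generators. We prove that $\gr C=E$. This will show that $C$ determines its case and the subspaces $C\cap V$, $C\cap V^-$, and hence also the remaining data. In case 1 it is clear, because $\kk\langle L^-\rangle\kk\langle L\rangle\kk[H]$ is a subalgebra by (\ref{cross}).

In the other cases, note that the braidings of $V$ and $V^-$ are scalar multiples of the flip. So $GL(V^-)\times GL(V)$ acts on the subalgebra $B$ of $\gr u$, and it carries $E\cap B$ to some $B_v^-B_w^+$ with $\ell(v),\ell(w)\le2$. Hence the defining relations of $E\cap B$ say that the generators commute up to powers of $q$ and have zero cubes.

Assign to each generator of $C$ its height, 1 or 2. Let $\mathcal F_m$ be the $\kk[H]$-span of the products of generators whose heights sum to at most $m$. This is a right coideal and a $\kk[H]$-bimodule. It suffices to show that the value $r$ on our generators of each defining relation of height $m$ lies in $\mathcal F_{m-1}$.

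We use induction on $m$. By the inductive assumption, $\mathcal F_{m-1}$ is spanned by ordered monomials with exponents at most 2, so $\gr\mathcal F_{m-1}$ is the part of $E$ of height less than $m$. The element $r$ has height less than $m$ and is primitive modulo $\mathcal F_{m-1}$. Its components in $Bh$, $h\ne1$, therefore lie in $\mathcal F_{m-1}$.

Suppose $r\notin\mathcal F_{m-1}$. Take an element of $(r+\mathcal F_{m-1})\cap B$ with the same character and of least height. Its top component lies outside $E$ and is primitive modulo $E$. By Lemma \ref{new} for $\gr u$, the character of $r$ is that of a root, so it is nontrivial. Now $y,b$ have character $\chi$, while $\eta,a$ have character $\chi^2$. Thus the only relations with nontrivial character are those in (\ref{obs}). They do not occur in case 2, and in cases 3 and 4 their values lie in $\mathcal F_2$. This contradiction completes the proof.
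\end{proof}

\section{Right coideal subalgebras in $U_q(\g)$}

\begin{lemma}\label{key}
Let $C\in\Rc(U)$ and $Y=C\cap K$.

a) If $z$ is primitive modulo $C$ and $\bar z\in\overline C$, then $z\in C+K$.

b) If $Y\subseteq Y'\in\Rc(K)$, then $CY'\cap K=Y'$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_C$ and $\rho=\rho_C$. The subcoalgebra $\pi(K)$ is a quotient right module coalgebra of $K$, and its coinvariants in $K$ are $C\cap K$. By Theorem \ref{mas}, $\pi(K)=D_Y$. Let $\theta:\pi(K)\to K$ be given by Corollary \ref{normal}.

a) We may assume $\varepsilon(z)=0$. By Lemma \ref{centre}, $z\in C_++Z_+U\subseteq(CK)_+U$. Formula (\ref{prim}) for $CK\in\Rc(U)$ and Theorem \ref{mas} now give $z\in CK$. Hence $\pi(z)\in\pi(K)$, and $z'=\theta(\pi(z))\in K$ is defined. By (\ref{prim}) the element $\pi(z)$ is primitive, so
$$\rho(z')=\pi(z)\otimes1+\pi(1)\otimes z'.$$
Subtracting this from (\ref{prim}), we get $\rho(z-z')=\pi(1)\otimes(z-z')$. Thus $z-z'\in C$.

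b) The comodule map $C\otimes\pi(K)\to U$, $c\otimes x\mapsto c\,\theta(x)$, is injective on the socle, hence injective. Since $K\cong Y\otimes\pi(K)$, this means that the multiplication $C\otimes_YK\to U$ is injective. By Corollary \ref{normal}, $K=Y'\oplus M$ as a left $Y'$-module. Therefore $CK=CY'\oplus CM$, and $CY'\cap K=Y'$.
\end{proof}

\begin{definition}
A subalgebra $C^\circ\in\Rc(U)$ is \emph{rooted} if it is generated over $\kk[H]$ by semi-invariants $z_1,\dots,z_m$ with two properties. Each $z_j$ has the character of a root, and each $z_j$ is primitive modulo the subalgebra generated by $H,z_1,\dots,z_{j-1}$.
\end{definition}

For a consistent pair, $U_{v,w}$ is rooted by Proposition \ref{cons} and (\ref{chain}). The subalgebras of $U$ generated by the systems of Proposition \ref{sl2} and Theorem \ref{sl3} are rooted as well.

\begin{proposition}\label{lift}
Let $C^\circ$ be rooted. The maps $C\mapsto C\cap K$ and $Y\mapsto C^\circ Y$ are mutually inverse bijections between
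$$\{C\in\Rc(U)\mid\overline C=\overline{C^\circ}\}\qquad\text{and}\qquad\{Y\in\Rc(K)\mid Y\supseteq C^\circ\cap K\}.$$
\end{proposition}

\begin{proof}
Let $\overline C=\overline{C^\circ}$, and suppose that $z_1,\dots,z_{j-1}\in C$. By Lemma \ref{key}a), $z_j\in C+K$. Both $C$ and $K$ are spanned by semi-invariants, and by (\ref{differ}) the character of $z_j$ does not occur in $K$. So $z_j\in C$. By induction, $C^\circ\subseteq C$.

Put $C'=C^\circ(C\cap K)\subseteq C$. By (\ref{prod}), $C'\in\Rc(U)$ and $\overline{C'}=\overline C$. If $C'\neq C$, Lemma \ref{basic} gives $z\in C\setminus C'$ primitive modulo $C'$. Then $z\in C'+K$ by Lemma \ref{key}a), so $z\in C'+(C\cap K)=C'$, a contradiction. Hence $C=C^\circ(C\cap K)$.

The other composition is the identity by (\ref{prod}) and Lemma \ref{key}b).
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, and let $q$ be a square in $\kk$ of finite order $t>d$.

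$1.$ For each consistent pair $(v,w)$ and each $H$-stable closed subgroup scheme $S\subseteq N_v\times N_w$, the product $U_{v,w}Z_S$ is a right coideal subalgebra of $U_q(\g)$ containing $H$. One has
$$U_{v,w}Z_S\subseteq U_{v',w'}Z_{S'}\iff\Phi_v\subseteq\Phi_{v'},\quad\Phi_w\subseteq\Phi_{w'},\quad S\supseteq S'.$$
In particular, different triples give different subalgebras.

$2.$ Every homogeneous right coideal subalgebra containing $H$ has this form. All right coideal subalgebras containing $H$ have this form if and only if the parameters separate the roots.

$3.$ Suppose that $t\neq2d$, or that the quantification is the one-parameter one. Then the parameters separate the roots except in the two cases of Section $7$. In those cases the right coideal subalgebras containing $H$ are, without repetitions, the products $C^\circ Z_S$. Here $C^\circ$ is generated in $U_q(\g)$ by $H$ and a system from Proposition $\ref{sl2}$ or Theorem $\ref{sl3}$, and $S$ is any closed subgroup scheme of the group scheme $S^\circ$ defined by $C^\circ\cap K=Z_{S^\circ}\kk[H]$.
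\end{theorem}

\begin{proof}
By Propositions \ref{lift}, \ref{groups} and Lemma \ref{meet}, the products $U_{v,w}Z_S$ with a fixed consistent pair are exactly the members of $\Rc(U)$ with image $u_{v,w}$. Moreover $U_{v,w}Z_S\cap K=Z_S\kk[H]$. This proves the first statement.

The image of any $C\in\Rc(U)$ belongs to $\Rc(u)$, and it is homogeneous if $C$ is. So Theorem \ref{small} gives the second statement, apart from the words ``only if''. For these, note that the generators of the inhomogeneous subalgebras constructed in its proof also generate members of $\Rc(U)$. Their images are not of the form $u_{v,w}$.

The third statement follows from Lemma \ref{coinc}, the results of Section 7, and Propositions \ref{lift} and \ref{groups}. In both exceptional cases $\chi^\gamma=1$ for $\gamma\in Q^*$, so every $S$ is $H$-stable.
\end{proof}

\section{Examples}

In characteristic zero, closed subgroup schemes of a unipotent group correspond bijectively to subalgebras of its Lie algebra. Put $\mathfrak n_w=\operatorname{Lie}N_w$.

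\begin{example}
Let $\operatorname{char}\kk=0$ and $p(\lambda,\gamma)=\epsilon^{(\lambda,\gamma)}$, where $\epsilon$ has odd order $t>3$. Then $H$ acts trivially on $Z$. The right coideal subalgebras containing $H$ are in bijection with the triples $(v,w,\mathfrak s)$, where $(v,w)$ is consistent and $\mathfrak s$ is an arbitrary Lie subalgebra of $\mathfrak n_v\oplus\mathfrak n_w$.

For $\mathfrak{sl}_2$, with $x=x_1$ and $y=x_1^-$, they are generated over $\kk[H]$ by
$$\emptyset;\quad\{\lambda x^t+\mu y^t\};\quad\{x^t,y^t\};\quad\{x\};\quad\{x,y^t\};\quad\{y\};\quad\{x^t,y\};\quad\{x,y\},$$
where $(\lambda:\mu)\in\mathbb P^1(\kk)$. For $\lambda\mu\neq0$ the second subalgebra has no triangular decomposition.
\end{example}

Finally we consider the quantum Borel algebra $U_q^+(\g)=A^+\kk[G]$.

\begin{corollary}\label{borel}
The homogeneous right coideal subalgebras of $U_q^+(\g)$ containing $G$ are in bijection with the pairs $(w,S)$, where $w\in W$ and $S\subseteq N_w$ is a closed subgroup scheme stable under the maximal torus.

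Suppose that the positive roots define pairwise different characters of $G$. Then all right coideal subalgebras of $U_q^+(\g)$ containing $G$ are in bijection with the pairs $(w,S)$, where $S\subseteq N_w$ is closed and $G$-stable. In that case $u_q^+(\g)$ has exactly $|W|$ right coideal subalgebras containing $G$. The assumption holds if $\g$ is simply laced and $t>3$.
\end{corollary}

\begin{proof}
Formula (\ref{differ}) holds on $G$. So the proofs of Propositions \ref{groups}, \ref{graded}, \ref{lift}, of Lemma \ref{meet}, and of the direct part of Theorem \ref{small} remain valid when $H$ is replaced by $G$ and the negative part is deleted. No consistency condition arises.

If $\g$ is simply laced and $\chi^\alpha=\chi^\beta$ on $G$ for different positive roots, then $1=p(\alpha-\beta,\alpha-\beta)=q^{2-(\alpha,\beta)}$. The exponent is 1, 2 or 3, so $t\le3$.
\end{proof}

The subalgebra $\kk[x_1+x_2]\kk[G]$, with the parameters of Theorem \ref{sl3}, shows that the bound $t>3$ cannot be lowered.

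\begin{example}
Let $\g=\mathfrak{sl}_{n+1}$ and $\operatorname{char}\kk=0$. Torus-stable subalgebras of $\mathfrak n_w$ correspond to closed subsets of $\Phi^+\cap w\Phi^+$. These are the partial orders on $\{1,\dots,n+1\}$ contained both in the natural order and in the linear order defined by $w$. By Corollary \ref{borel}, the number of homogeneous right coideal subalgebras of $U_q^+(\mathfrak{sl}_{n+1})$ containing $G$ is
$$\sum_Pe(P).$$
Here $P$ runs through the partial orders contained in the natural order, and $e(P)$ is the number of linear extensions of $P$. For $n=1,2,3$ the sum equals $3$, $20$, $260$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} N. Andruskiewitsch, G.A. Garc\'ia, Quantum subgroups of a simple quantum group at roots of one, Compos. Math., 145(2009), 476--500.

\bibitem{An} I. Angiono, Distinguished pre-Nichols algebras, Transform. Groups, 21(2016), 1--33.

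\bibitem{AC} I. Angiono, E. Campagnolo, Posets of finite GK-dimensional graded pre-Nichols algebras of diagonal type, arXiv:2403.18465.

\bibitem{DK} C. De Concini, V.G. Kac, Representations of quantum groups at roots of 1, Progr. Math., 92, Birkh\"auser, Boston, 1990, 471--506.

\bibitem{HK} I. Heckenberger, S. Kolb, Homogeneous right coideal subalgebras of quantized enveloping algebras, Bull. London Math. Soc., 44(2012), 837--848 (arXiv:1109.3986).

\bibitem{HS} I. Heckenberger, H.-J. Schneider, Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid, Israel J. Math., 197(2013), 139--187 (arXiv:0909.0293).

\bibitem{Ja} J.C. Jantzen, Lectures on Quantum Groups, Grad. Stud. Math., 6, AMS, Providence, 1996.

\bibitem{Kh1} V.K. Kharchenko, PBW-bases of coideal subalgebras and a freeness theorem, Trans. Amer. Math. Soc., 360(2008), 5121--5143.

\bibitem{Kh2} V.K. Kharchenko, Right coideal subalgebras in $U_q^+(\mathfrak{so}_{2n+1})$, arXiv:0908.4235.

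\bibitem{KL} V.K. Kharchenko, A.V. Lara Sagahon, Right coideal subalgebras in $U_q(\mathfrak{sl}_{n+1})$, J. Algebra, 319(2008), 2571--2625 (arXiv:0710.2143).

\bibitem{Let} G. Letzter, Coideal subalgebras and quantum symmetric pairs, in: New Directions in Hopf Algebras, MSRI Publications, 43(2002), 117--165.

\bibitem{LTV} I. Losev, A. Tsymbaliuk, T. Vu, On De Concini--Kac forms of quantum groups, arXiv:2601.06696.

\bibitem{Lu} G. Lusztig, Introduction to Quantum Groups, Progr. Math., 110, Birkh\"auser, Boston, 1993.

\bibitem{Ma} A. Masuoka, On Hopf algebras with cocommutative coradicals, J. Algebra, 144(1991), 451--466.

\bibitem{Po} B. Pogorelsky, Right coideal subalgebras of quantized universal enveloping algebras of type $G_2$, arXiv:1001.1118.

\bibitem{SS} K. Shimizu, R. Sugitani, Coideal subalgebras of quantum $SL_2$ at roots of unity, arXiv:2410.10064.

\end{thebibliography}
\end{document}
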